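\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\eG}{\epsilon_n^{\mathrm{G}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Exact posterior contraction rates in strong norms\\ via Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
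\maketitle

\begin{abstract}
A posterior contraction rate (PCR) bounds the distance between a posterior draw and the true parameter. For infinite-dimensional exponential families, Dolera, Favaro and Mainini obtained PCRs in strong Hilbert norms through the Wasserstein distance, and Dolera, Favaro and Giordano recently sharpened these upper bounds to the minimax order in Hilbert scales. We determine the Wasserstein PCR itself, up to a factor $1+o(1)$, in norms that need not be Hilbertian. For a Gaussian prior, and under a condition on the likelihood near the truth only, we couple the posterior with an explicit Gaussian measure at a cost that is a small fraction of the PCR. The bound is non-asymptotic. It extends to general dominated models, given either a concave log-likelihood or posterior consistency. For the logistic-Gaussian model on the $d$-dimensional torus it applies to every positive smoothness, and so below the threshold $d/2$ of the Hilbert space theory. There it gives the minimax rates in $L^q$-Sobolev norms and in the supremum norm, matching lower bounds, and an explicit limiting constant in $H^s$.
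\end{abstract}

\section{Introduction}

A basic frequentist question about a Bayesian procedure is how fast the posterior $\pi_n$ gathers around the parameter $\theta_0$ that generates the data. The answer is a posterior contraction rate (PCR). The general theory of \cite{GGV,SW} provides PCRs in metrics for which good tests exist, such as the Hellinger distance; see \cite{VZ} for Gaussian priors. Norms that control derivatives or pointwise values call for other arguments \cite{GN11,Cas14}. Dolera, Favaro and Mainini \cite{DFM} proposed to estimate directly the expected Wasserstein distance $\epsilon_n=\E[\Wp(\pi_n;\delta_{\theta_0})]$. Their main theorem concerns infinite-dimensional exponential families. It bounds $\epsilon_n$ by a ratio of Laplace integrals, two tail terms, and the product of a Lipschitz constant of the posterior with the mean error of the sufficient statistic. In general the last term loses a power of $n$. Dolera, Favaro and Giordano \cite{DFG} removed this loss for Gaussian series priors: under a two-sided link condition on the Fisher information and local regularity assumptions, they bound $\epsilon_n$ in the norms of a Hilbert scale, and the bound has the minimax order when the prior matches the smoothness of $\theta_0$.

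\subsection{Our contributions}

We replace these upper bounds by an asymptotic equality. Let $\gamma_n$ be the Gaussian measure obtained by updating a Gaussian prior with the quadratic expansion of the log-likelihood at $\theta_0$, and let $\eG=\E[\Wp(\gamma_n;\delta_{\theta_0})]$. Theorem \ref{thm:exp} is a non-asymptotic inequality of the form
\[
|\epsilon_n-\eG|\le \E[\Wp(\pi_n;\gamma_n)]\le(\text{explicit relative error})\times\eG .
\]
It holds on any separable Banach space, for any $p\ge1$, and the transport cost may be any lower semicontinuous seminorm that satisfies a local contractivity condition. No eigenbasis, test, entropy bound or prior mass condition is involved. Theorem \ref{thm:gen} is its counterpart for general dominated models.

The principal application is Theorem \ref{thm:log}, on the logistic-Gaussian model over $\T^d$ with a prior of smoothness $\alpha$. In \cite{DFM,DFG} the parameter space of this model is a Hilbert space on which point evaluations are continuous, so both the prior and the truth must have smoothness above $d/2$. We obtain the following for every $\alpha>0$.
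\begin{enumerate}
\item[i)] The ratio $\epsilon_n/\eG$ tends to one in the norms of $H^s$ and $W^{s,q}$, with $s<\alpha$ and $1<q\le\infty$, for every continuous $\theta_0$ of finite norm.
\item[ii)] For an $\alpha$-H\"older log-density and a logarithmically rescaled prior, the supremum norm PCR has exactly the minimax order $(\log n/n)^{\alpha/(2\alpha+d)}$. The analogous statement holds for derivatives.
\item[iii)] For a continuous $\theta_0\in H^\alpha$ and the loss $H^s$, the sequence $n^{(\alpha-s)/(2\alpha+d)}\epsilon_n$ converges to a constant that we compute.
\end{enumerate}

\subsection{Related works}

For log-density priors, optimal supremum norm rates were proved in \cite{Cas14} under a lower bound on the smoothness. The adaptive spike-and-slab prior of \cite{Nau} is shown there to be optimal above smoothness $1/2$, with an extra factor $\log n$ otherwise. Low smoothness is covered in \cite{Cas17} for P\'olya trees, which are conjugate. We know of no earlier optimal supremum norm rate for a log-density prior at smoothness $d/2$ or less.

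Gaussian approximations of nonparametric posteriors appear in \cite{SC,SP}, and \cite{Rosa} treats functionals by Stein's method. In total variation, the sharp general results in growing dimension ask that the squared dimension be $o(n)$ \cite{Kat}. Theorem \ref{thm:log} needs only an effective dimension $o(n/\log n)$.

Several of our ingredients are borrowed. The mean of $\gamma_n$ is the linearized penalized likelihood estimator of \cite{Sil82,CO}, and its study by locally frozen kernels follows the idea of \cite{Sil84}. The Gaussian sequence computations are those of \cite{KVZ}. Langevin diffusions were used for parametric PCRs in \cite{Mou}. Lemma \ref{lm:transport} is a localized form of the Otto--Villani interpolation \cite{OV}; see \cite{LNP} for $p\neq2$. Passing from local to global statements by convexity is classical for M-estimators \cite{HP}, and is done for posteriors in \cite{SP,Bru}. We do it through the dilation inequality of \cite{LS,Gue}. The new point is that a finite-time Langevin estimate, combined with this inequality, localizes the posterior in an arbitrary norm, and that the resulting transport error is relative to the PCR.

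\subsection{Organization of the paper}

Section \ref{sec:approach} describes the comparison method in four steps. Section \ref{sec:main} states the theorems for exponential families and for dominated models. Section \ref{sec:appl} applies them, and Section \ref{sec:disc} records their limitations. All proofs are in Appendix \ref{sec:proofs}.

\section{A Gaussian comparison approach to PCRs}\label{sec:approach}

Let $(\Theta,\|\cdot\|)$ be a separable Banach space with dual $\Theta^*$ and pairing $\la\cdot,\cdot\ra$, and put $B_r=\{u:\|u\|<r\}$. We observe independent variables $\xi_1,\dots,\xi_n$ with common law $\mu_0$, whose density $f(\cdot\,|\,\theta_0)$ belongs to a dominated model $\{f(\cdot\,|\,\theta)\}$. The prior $\pi=\mathcal N(m,Q)$ is a non-degenerate Gaussian measure on $\Theta$, possibly depending on $n$. With $\ell_n(\theta)=\sum_{i\le n}\log f(\xi_i\,|\,\theta)$, the posterior is $\pi_n\propto e^{\ell_n}\pi$. We assume that its normalizing constant is positive and finite.

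A \emph{loss} is a lower semicontinuous seminorm $\Ls:\Theta\to[0,\infty]$ such that $\Ls(\theta-\theta_0)<\infty$ for $\pi$-almost every $\theta$. It may be stronger than $\|\cdot\|$. For a fixed $p\ge1$ we set
\[
\Wp(\nu_1;\nu_2)=\inf_{T_1\sim\nu_1,\,T_2\sim\nu_2}\big(\E[\Ls(T_1-T_2)^p]\big)^{1/p},\qquad
\Rr_p(\nu)=\Wp(\nu;\delta_{\theta_0}),\qquad \epsilon_n=\E[\Rr_p(\pi_n)].
\]
By Markov's inequality, $\pi_n(\Ls(\theta-\theta_0)>M_n\epsilon_n)\to0$ in probability whenever $M_n\to\infty$. That is, $\epsilon_n$ is a PCR, as observed in \cite[Section 2]{DFM}.

The first step is to define the Gaussian measure. Let $J:\Theta\to\Theta^*$ be bounded, linear, symmetric and non-negative. The usual choice is the Fisher information $\I(\theta_0)$. Put
\begin{equation}\label{eq:gamma}
\gamma_n(\ud\theta)\propto\exp\Big\{\la \D\ell_n(\theta_0),\theta-\theta_0\ra-\frac n2\la J(\theta-\theta_0),\theta-\theta_0\ra\Big\}\pi(\ud\theta).
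\end{equation}
Let $(H,\|\cdot\|_Q)$ be the Cameron--Martin space of $\pi$. Completing the square shows that $\gamma_n$ is Gaussian, and that its Cameron--Martin space is $H$ with the norm $\|v\|_{H_n}^2=\|v\|_Q^2+n\la Jv,v\ra$. Its covariance $\Sigma_n:\Theta^*\to H$ and its mean $\hat\theta_n$ are given by
\begin{equation}\label{eq:mean}
\la\Sigma_n\phi,v\ra_{H_n}=\la\phi,v\ra\quad(v\in H),\qquad
\hat\theta_n=m+\Sigma_n\big[\D\ell_n(\theta_0)+nJ(\theta_0-m)\big].
\end{equation}
In short, $\Sigma_n=(Q^{-1}+nJ)^{-1}$. We write
\[
\eG=\E[\Rr_p(\gamma_n)],\qquad \rho_n=\int\|\theta-\theta_0\|\,\gamma_n(\ud\theta).
\]

The remaining steps are deterministic, and in them we move the origin to $\theta_0$. Let $\gamma=\mathcal N(z,\Sigma)$ be a Gaussian measure under which $\Ls$ is almost surely finite. Put $\rho=\int\|u\|\gamma(\ud u)$. For a seminorm $\Ls$, let $\sigma(\Ls)$ be its supremum over the unit ball of the Cameron--Martin space of $\gamma$.

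\begin{defi}\label{def:drift}
Let $\nu\ll\gamma$ be a probability measure whose density on $B_{2r}$ is $e^{-U}$, where $U$ is of class $C^1$ on $B_{2r}$ with bounded differential. We call $\F=\Sigma\,\D U$ the drift of $\nu$. The drift is $\eta$-contractive if
\begin{equation}\label{eq:contr}
\|\F(u)\|\le\eta\|u\|\qquad\text{and}\qquad \Ls(\F(u))\le\eta\,\Ls(u)\qquad\text{for all }u\in B_{2r}.
\end{equation}
It is tame if \eqref{eq:contr} holds with $\|u\|/(4r)$ in place of $\eta$. A tame drift is $1/2$-contractive.
\end{defi}

We fix $\eta_0\in[1/2,1)$ and always assume $0<\eta\le\eta_0$. In Sections \ref{sec:approach} and \ref{sec:main}, the positive constants $c$ and $C$ depend only on $p$ and $\eta_0$.

The second step is localization. A contractive drift pushes the Langevin diffusion of $\nu$ from $B_r$ into a smaller ball, so the shell in between is almost empty. A log-concave measure then has almost no mass beyond the shell either.

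\begin{lm}\label{lm:local}
If the drift is $\eta$-contractive and $\rho\le cr$, then
\[
\nu(r/4<\|u\|<r)\le Ce^{-cr^2/\rho^2}\,\nu(B_r).
\]
If $\nu$ is also log-concave, then $\nu(\|u\|>r/4)\le Ce^{-cr^2/\rho^2}$.
\end{lm}

The third step is transport. Let $\psi(t)=\min\{1,(2-3t/r)_+\}$ and $\chi(u)=\psi(\|u\|)^p$. When $\nu(\chi)=\int\chi\,\ud\nu$ is positive, define the localized measure $\tilde\nu=\chi\nu/\nu(\chi)$.

\begin{lm}\label{lm:transport}
For every $\nu$ as in Definition \ref{def:drift} with $\nu(\chi)>0$,
\[
\Wp(\tilde\nu;\gamma)\le\Big(\int \Ls(\F)^p\,\ud\tilde\nu\Big)^{1/p}
+\frac{3p}{r}\,\sigma(\|\cdot\|)\,\sigma(\Ls)\Big(\frac{\nu(r/3\le\|u\|\le2r/3)}{\nu(\chi)}\Big)^{1/p}.
\]
\end{lm}

The fourth step combines the two lemmas. By \eqref{eq:contr}, the first term above is at most $\eta\,\Rr_p(\tilde\nu)$, and it can be absorbed. Put
\begin{equation}\label{eq:Psi}
\Psi(t)=\frac{\eta}{1-\eta}+Ce^{-cr^2/t^2}.
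\end{equation}

\begin{prp}\label{prp:compare}
Suppose that the drift is $\eta$-contractive and that $\rho\le cr$.
\begin{enumerate}
\item[i)] We have $d_{\mathrm{TV}}(\nu,\tilde\nu)\le\nu(B_r^c)+Ce^{-cr^2/\rho^2}$ and $\Wp(\tilde\nu;\gamma)\le\Psi(\rho)\Rr_p(\gamma)$.
\item[ii)] If $\nu$ is log-concave, then $\Wp(\nu;\gamma)\le\Psi(\rho)\Rr_p(\gamma)$. If in addition the drift is tame, this holds with $\Psi(t)=Ct/r$.
\end{enumerate}
\end{prp}

\section{Main results on PCRs}\label{sec:main}

The results below hold for each fixed $n$. Hence $J$, $r$, $\eta$, the loss, and the choice of an equivalent norm on $\Theta$ may all depend on $n$.

\subsection{PCRs for the infinite-dimensional exponential family}\label{sec:exp}

Let $\lambda$ be a $\sigma$-finite measure on the sample space, and let $x\mapsto\beta_x\in\Theta^*$ be weak$^*$ measurable. Consider the densities
\[
f(x\,|\,\theta)=\exp\{\la\beta_x,\theta\ra-M(\theta)\},\qquad M(\theta)=\log\int e^{\la\beta_x,\theta\ra}\lambda(\ud x).
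\]
The function $M$ is convex and lower semicontinuous. It may be infinite away from $\theta_0$, and we then set the likelihood to zero, which amounts to conditioning the prior on $\{M<\infty\}$. Put $\hat S_n=n^{-1}\sum_{i\le n}\beta_{\xi_i}$ and $S_0=\D M(\theta_0)$, so that $\D\ell_n(\theta_0)=n(\hat S_n-S_0)$. For a non-random $J$, the drift of $\pi_n$ relative to $\gamma_n$ does not depend on the data:
\begin{equation}\label{eq:driftexp}
\F_n(u)=n\Sigma_n\big[\D M(\theta_0+u)-\D M(\theta_0)-Ju\big].
\end{equation}
It is the linearization error of the mean map, smoothed by $n\Sigma_n$.

\begin{thm}\label{thm:exp}
Suppose that $M$ is finite and of class $C^1$, with bounded differential, on $\theta_0+B_{2r}$, and that \eqref{eq:driftexp} is $\eta$-contractive. Let $\Psi$ be given by \eqref{eq:Psi}, or by $\Psi(t)=Ct/r$ if the drift is tame.
\begin{enumerate}
\item[i)] On the event $\{\rho_n\le cr\}$,
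\[
|\Rr_p(\pi_n)-\Rr_p(\gamma_n)|\le\Wp(\pi_n;\gamma_n)\le\Psi(\rho_n)\,\Rr_p(\gamma_n).
\]
\item[ii)] Let $\Delta_n=n^2\la\hat S_n-S_0,Q(\hat S_n-S_0)\ra$. If $\eG<\infty$ and $\E[\rho_n]\le t\le cr$, then
\begin{equation}\label{eq:main}
|\epsilon_n-\eG|\le\E[\Wp(\pi_n;\gamma_n)]\le\Big\{\Psi(t)+C\,\E\big[(1+\Delta_n)\mathbf 1\{\rho_n>t\}\big]\Big\}\,\eG .
\end{equation}
\end{enumerate}
\end{thm}

The posterior appears neither in the hypotheses nor on the right-hand side of \eqref{eq:main}. The data enter $\rho_n$ only through $n\Sigma_n(\hat S_n-S_0)$, an average of independent centered vectors. In our applications the expectation in braces decays faster than any power of $n$.

\begin{remark}
Let $Z_n\sim\mathcal N(0,\Sigma_n)$. If $\Psi(\rho_n)\le1/2$, point i) gives $\Rr_p(\pi_n)\ge\E[\Ls(Z_n)]/2$. By fact (F1) in the appendix, the posterior median of $\Ls(\theta-\theta_0)$ is at least $c\,\Rr_p(\pi_n)$. The lower bounds of Section \ref{sec:appl} all come from $\E[\Ls(Z_n)]$, so no sequence of smaller order is a PCR.
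\end{remark}

\subsection{PCRs for a general dominated statistical model}\label{sec:gen}

For a general model, including an exponential family with a nonlinear parametrization, the drift is random:
\begin{equation}\label{eq:driftgen}
\F_n(u)=\Sigma_n\big[\D\ell_n(\theta_0)-\D\ell_n(\theta_0+u)-nJu\big].
\end{equation}

\begin{thm}\label{thm:gen}
Consider any sample for which $\ell_n$ is of class $C^1$ with bounded differential on $\theta_0+B_{2r}$, the drift \eqref{eq:driftgen} is $\eta$-contractive, and $\rho_n\le cr$. Then the measure $\tilde\pi_n\propto\chi(\theta-\theta_0)\pi_n$ satisfies
\[
d_{\mathrm{TV}}(\pi_n,\tilde\pi_n)\le\pi_n(\|\theta-\theta_0\|\ge r)+Ce^{-cr^2/\rho_n^2},\qquad
\Wp(\tilde\pi_n;\gamma_n)\le\Psi(\rho_n)\,\Rr_p(\gamma_n),
\]
with $\Psi$ as in \eqref{eq:Psi}. If $\ell_n$ is concave and upper semicontinuous, then $\pi_n(\|\theta-\theta_0\|\ge r)\le Ce^{-cr^2/\rho_n^2}$, and the Wasserstein bound also holds for $\pi_n$.
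\end{thm}

In contrast with \cite[Section 3.2]{DFM}, no regularity of $f(x\,|\,\theta)$ in $x$ is required. The Wasserstein rate of the empirical measure, which deteriorates with the dimension of the sample space, plays no role.

The next criterion verifies contractivity for all losses at once, at the price of enlarging them. Here $\sigma_n$ denotes the quantity $\sigma$ computed for $\gamma_n$.

\begin{prp}\label{prp:criterion}
Let $[\,\cdot\,]$ be a continuous seminorm on $\Theta$ with $\sqrt n\,[v]\le\|v\|_{H_n}$ on $H$, for instance $[v]=\la Jv,v\ra^{1/2}$. Suppose that $\ell_n$ is of class $C^2$ on $\theta_0+B_{2r}$, and that on this ball
\begin{equation}\label{eq:hess}
\big|\la(n^{-1}\D^2\ell_n(\theta)+J)u,v\ra\big|\le\eta\,[u]\,[v]\qquad(u,v\in\Theta).
\end{equation}
For any loss $\Ls$, put $\Ls^\sharp(u)=\max\{\Ls(u),\sqrt n\,\sigma_n(\Ls)[u]\}$, and define $\|\cdot\|^\sharp$ likewise. Then $\F_n$ is $\eta$-contractive for the equivalent norm $\|\cdot\|^\sharp$ and the loss $\Ls^\sharp$.
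\end{prp}

\begin{remark}\label{rmk:bounded}
Take an exponential family with a bounded sufficient statistic, normalized so that $\|\beta_x-\beta_y\|_{\Theta^*}\le1$. Then $|\log f(x\,|\,\theta)-\log f(x\,|\,\theta_0)|\le\|\theta-\theta_0\|$. Since $\la\I(\theta)u,u\ra=\la\D^2M(\theta)u,u\ra$ is the variance of $\la\beta_x,u\ra$ under $f(\cdot\,|\,\theta)$, we get
\[
e^{-\|\theta-\theta_0\|}\,\I(\theta_0)\le\I(\theta)\le e^{\|\theta-\theta_0\|}\,\I(\theta_0).
\]
Thus \eqref{eq:hess} holds with $J=\I(\theta_0)$ and $\eta=e^{2r}-1$, whatever the Gaussian prior.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Models with polynomially decaying Fisher information}\label{sec:hilbert}

We start with the regime of \cite[Section 3.1]{DFM}. Let $\Theta$ be a Hilbert space with orthonormal basis $\{e_k\}$, and put $\|u\|_s^2=\sum_kk^su_k^2$. For $0<a_0\le a$, assume that
\[
Qe_k=\lambda_ke_k,\quad\lambda_k\asymp k^{-1-a},\qquad \theta_0-m=\sum_k\omega_ke_k,\quad\sum_{k\ge K}\omega_k^2\lesssim K^{-a_0}.
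\]
The Fisher information need not be diagonal. We use instead a two-sided link condition, in the manner of \cite{DFG}: for some $b\ge0$ and $0<c_1<c_2$,
\begin{equation}\label{eq:link}
c_1\|u\|_{-b}^2\le\la\I(\theta)u,u\ra\le c_2\|u\|_{-b}^2\qquad(u\in\Theta).
\end{equation}
The loss is $\|\cdot\|_s$ with $-b\le s<a_0$, and we write $k_n=n^{1/(1+a+b)}$.

\begin{prp}\label{prp:hilbert}
Consider an exponential family such that $M$ is of class $C^2$, and $\I=\D^2M$ satisfies \eqref{eq:link}, on a neighborhood of $\theta_0$.
\begin{enumerate}
\item[i)] For every $p\ge1$ we have $\epsilon_n=O(k_n^{(s-a_0)/2})$.
\item[ii)] Suppose also that $\sup_{u\ne0}|\la(\I(\theta)-\I(\theta_0))u,u\ra|/\|u\|_{-b}^2\to0$ as $\theta\to\theta_0$, and take $J=\I(\theta_0)$. Then $\E[\Wp(\pi_n;\gamma_n)]=o(k_n^{(s-a_0)/2})$. If $a_0=a$, then $\epsilon_n/\eG\to1$ and $\epsilon_n\asymp k_n^{(s-a)/2}$.
\end{enumerate}
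\end{prp}

For $s=0$, the bound in \cite{DFM} has the additional term $n^{-(1+a-b)/(2(1+a+b))}$. The exponent in point i) is, after a change of indices, the one found in \cite{DFG}. What goes beyond that work is point ii).

As an example, take the logistic-Gaussian model of \cite[Section 4.4]{DFM}. There $\Theta=\{u\in H^1(0,1):u(0)=0\}$ with $\|u\|=\|u'\|_{L^2}$, $\la\beta_x,u\ra=u(x)$, and $e_k=\sqrt2(1-\cos k\pi x)/(k\pi)$. Remark \ref{rmk:bounded} applies, and $\la\I(0)u,u\ra=\sum_ku_k^2/(k\pi)^2$, so all the hypotheses hold with $b=2$. When $a_0=a$, the exact order in the norm of $\Theta$ is $n^{-a/(2a+6)}$, for every $a>0$. The bound in \cite{DFM} is $n^{-(a-1)/(2a+6)}$, for $a>15$.

The next result does not use the exponential form.

\begin{prp}\label{prp:dominated}
Suppose that $\theta\mapsto\log f(x\,|\,\theta)$ is of class $C^2$ on a fixed ball around $\theta_0$, and that its Hessian is Lipschitz there in operator norm, with a $\mu_0$-integrable constant. Suppose that the score at $\theta_0$ is centered with covariance $\I(\theta_0)$, and that $\D^2\log f(\xi_1\,|\,\theta_0)+\I(\theta_0)$ is centered and square-integrable in Hilbert--Schmidt norm. Let \eqref{eq:link} hold at $\theta_0$, let $a_0>2b$, and take $J=\I(\theta_0)$. Assume either that $\ell_n$ is concave and upper semicontinuous, or that
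\begin{equation}\label{eq:prelim}
\pi_n\big(\|\theta-\theta_0\|+k_n^{b/2}\|\theta-\theta_0\|_{-b}\ge r_n\big)\to0
\end{equation}
in probability for some $r_n=o(k_n^{-b})$. Then there are random probability measures $\tilde\pi_n$ with
\[
d_{\mathrm{TV}}(\pi_n,\tilde\pi_n)=o_{\PP}(1),\qquad \Wp(\tilde\pi_n;\gamma_n)=o_{\PP}\big(k_n^{(s-a_0)/2}\big),
\]
and $k_n^{(s-a_0)/2}$ is a PCR for $\|\cdot\|_s$.
\end{prp}

\subsection{Logistic-Gaussian model with arbitrary smoothness}\label{sec:logistic}

Let $\Theta$ be the space of continuous functions with zero integral on $\T^d=\R^d/\mathbb Z^d$, with the supremum norm. For $\alpha>0$ and $\tau_n>0$, consider
\[
f(x\,|\,\theta)=\frac{e^{\theta(x)}}{\int_{\T^d}e^{\theta(y)}\ud y},\qquad
\pi=\mathcal N\big(0,\tau_n^2(-\Delta)^{-\alpha-d/2}\big).
\]
The paths of $\pi$ are H\"older of every order below $\alpha$. We write $f_0=f(\cdot\,|\,\theta_0)$ and take $J=\I(\theta_0)$. The prior determines the bandwidth $h=(n\tau_n^2)^{-1/(2\alpha+d)}$, and we assume that
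\begin{equation}\label{eq:band}
h=O(n^{-\delta})\ \text{ for some }\delta>0,\qquad nh^d/\log n\to\infty .
\end{equation}
This is true for $\tau_n=1$. For $0\le s<\alpha$, the loss is either the norm of $W^{s,q}$, with $s$ an integer and $1<q\le\infty$, or the norm
\[
\|u\|_{H^s}=\Big(\sum_{k\in\mathbb Z^d}(1\vee|2\pi k|)^{2s}|\hat u(k)|^2\Big)^{1/2},
\]
with $s$ real, in which case $q=2$. Put $l_n=\log n$ if $q=\infty$, and $l_n=1$ otherwise. We denote the periodic Besov spaces by $B^\beta_{q,\infty}$.

\begin{thm}\label{thm:log}
Let $\alpha>0$ and $p\ge1$, assume \eqref{eq:band}, and let $\theta_0\in\Theta$ satisfy $\Ls(\theta_0)<\infty$.
\begin{enumerate}
\item[i)] We have $\E[\Wp(\pi_n;\gamma_n)]=o(\eG)$, and hence $\epsilon_n/\eG\to1$. If $\theta_0\in B^\beta_{\infty,\infty}$ with $0<\beta<2\alpha+d$, then
\[
\E[\Wp(\pi_n;\gamma_n)]\lesssim\Big(h^\beta+\sqrt{\frac{\log n}{nh^d}}\Big)\,\eG .
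\]
\item[ii)] If $\theta_0\in B^\beta_{q,\infty}$ with $s<\beta<2\alpha+d$, then
\[
h^{-s}\sqrt{\frac{l_n}{nh^d}}\ \lesssim\ \epsilon_n\ \lesssim\ h^{-s}\sqrt{\frac{l_n}{nh^d}}+h^{\beta-s}.
\]
\item[iii)] Let $\tau_n=1$, $p=2$, $\Ls=\|\cdot\|_{H^s}$ and $\theta_0\in H^\alpha$. With $\varkappa=(2s+d)/(2\alpha+d)$,
\[
\lim_{n\to\infty}n^{\frac{\alpha-s}{2\alpha+d}}\,\epsilon_n
=\left\{\frac{|S^{d-1}|\,(2-\varkappa)\,\Gamma(\varkappa)\Gamma(1-\varkappa)}{(2\pi)^d\,(2\alpha+d)}\int_{\T^d}f_0(x)^{\varkappa-1}\ud x\right\}^{1/2},
\]
where $|S^{d-1}|$ is the area of the unit sphere of $\R^d$.
\end{enumerate}
\end{thm}

Choosing $\tau_n$ so that $h=(l_n/n)^{1/(2\beta+d)}$ in point ii) gives
\[
\epsilon_n\asymp(l_n/n)^{(\beta-s)/(2\beta+d)},
\]
which is the minimax order; see, e.g., \cite{GN16}. For $\alpha=\beta$ this choice is $\tau_n=l_n^{-1/2}$. The rescaling cannot be dropped when $q=\infty$: for $\alpha=\beta$ and $\tau_n=1$, point ii) shows that the exact order is $\sqrt{\log n}\;n^{-(\alpha-s)/(2\alpha+d)}$.

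For $d=1$ and $\alpha=1/2$ the prior is a Brownian bridge minus its average. This case lies outside the Hilbert space theory. For the $L^2$ loss, point iii) reads $n^{1/4}\epsilon_n\to(\frac34\int f_0^{-1/2})^{1/2}$.

\section{Discussion}\label{sec:disc}

Our results have three limitations. First, the prior is Gaussian. The same is true of the explicit infinite-dimensional rates in \cite{DFM,DFG}, but the abstract inequality of \cite{DFM} allows other priors. The dilation argument works for any log-concave prior, whereas our two dynamical estimates use the linearity of the Ornstein--Uhlenbeck equation. Second, when the log-likelihood is not concave, Theorem \ref{thm:gen} turns consistency into a sharp rate but does not prove consistency, since a local condition cannot exclude distant modes. Third, the rates are not adaptive. Theorem \ref{thm:log} covers a wide range of scales $\tau_n$, which suggests studying hierarchical and empirical Bayes choices of $\tau_n$ by the same comparison. We leave this open.

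\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We call a probability measure on $\Theta$ log-concave if all its images under continuous linear maps into Euclidean spaces are log-concave. By separability, a loss is a supremum of countably many functions $|\la\phi_j,\cdot\ra|$, and a proper lower semicontinuous convex function is a supremum of countably many continuous affine functions. Hence the finite-dimensional results (F1) and (F2) extend to $\Theta$ by monotone approximation. Up to the end of Appendix \ref{pf:compare} the origin is at $\theta_0$, and $\varepsilon$ denotes any quantity of the form $Ce^{-cr^2/\rho^2}$.

\begin{enumerate}
\item[(F1)] If $\nu$ is log-concave, $K$ is closed, convex and symmetric, and $t\ge1$, then $1-\nu(tK)\le(1-\nu(K))^{(t+1)/2}$ \cite{LS,Gue}. It follows, as in \cite{Bor}, that if $\Ls$ is $\nu$-almost surely finite, then $\Rr_1(\nu)$ is at most a universal multiple of the median of $\Ls$, and
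\[
\int e^{\Ls/(C\Rr_1(\nu))}\ud\nu\le2,\qquad\Rr_{2p}(\nu)\le C\,\Rr_1(\nu).
\]
\item[(F2)] If $\nu\propto e^{-V}\mathcal N(m,Q)$ with $V$ convex and lower semicontinuous, then $\nu$ is log-concave, and $\mathrm{Var}_\nu\la\phi,\cdot\ra\le\la\phi,Q\phi\ra$ for every $\phi\in\Theta^*$ \cite{BL}.
\item[(F3)] Let $Z\sim\mathcal N(0,\Sigma)$ have Cameron--Martin space $H$, with orthonormal basis $\{e_k\}$. Then $\Sigma:\Theta^*\to H$ is compact, $Z=\sum_kg_ke_k$ almost surely with independent standard normal $g_k$, and $\PP(\|Z\|>x)\le2\exp\{-cx^2/(\E\|Z\|)^2\}$. Moreover $\E[\Ls(Z)]$ is non-decreasing in $\Sigma$. See \cite{Bog}. By symmetry and Jensen's inequality, each of $\Ls(z)$, $\E[\Ls(Z)]$ and $\sigma(\Ls)/2$ is at most $\E[\Ls(z+Z)]$.
\end{enumerate}

Since $\Ls$ is lower semicontinuous, $\Wp$ is jointly lower semicontinuous under weak convergence.

Both lemmas use the following reduction to finite dimension. Let $H$ be the Cameron--Martin space of $\gamma$, and $P_N$ the orthogonal projection of $H$ onto the span of $e_1,\dots,e_N$. Give $E_N=z+P_NH$ the Euclidean structure of $H$, and let $\gamma^N$ be the law of $z+\sum_{k\le N}g_ke_k$. Then $\gamma^N\to\gamma$ weakly. The gradient of $U$ along $E_N$ is $P_N\F$. Since $\D U$ is bounded and $\Sigma$ is compact, $\F(B_{2r})$ is relatively compact in $H$. Therefore
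\begin{equation}\label{eq:galerkin}
\sup_{B_{2r}}\|\F-P_N\F\|_H\to0\qquad(N\to\infty).
\end{equation}

\subsection{Proof of Lemma \ref{lm:local}}

Put $\kappa=1-\eta_0$. We may assume $\rho\le\kappa r/32$, so that $\|z\|\le\kappa r/32$. Fix $0<\delta\le\kappa r/32$. By \eqref{eq:galerkin} and mollification, for all large $N$ there is $U_N\in C_c^\infty(E_N)$ such that $|U_N-U|\le\delta$ and $\|\nabla U_N-\F\|\le\delta$ on the compact set $E_N\cap\bar B_{3r/2}$. Let $W$ be a standard Brownian motion in $P_NH$. The diffusion
\[
\ud X_t=-(X_t-z)\,\ud t-\nabla U_N(X_t)\,\ud t+\sqrt2\,\ud W_t
\]
has Lipschitz drift and leaves the measure $\nu_N=e^{-U_N}\gamma^N$ invariant. By variation of constants,
\[
X_t=e^{-t}X_0+(1-e^{-t})z+Y_t-\int_0^te^{-(t-s)}\nabla U_N(X_s)\,\ud s,\qquad
Y_t=\sqrt2\Big(W_t-\int_0^te^{-(t-s)}W_s\,\ud s\Big).
\]
Let $T=\kappa^{-1}\log8$. We have $\sup_{t\le T}\|Y_t\|\le2\sqrt2\sup_{t\le T}\|W_t\|$ and $\E\|W_T\|\le\sqrt T\rho$. By L\'evy's maximal inequality and (F3), the event $\{\sup_{t\le T}\|Y_t\|\le\kappa r/16\}$ has probability at least $1-\varepsilon$, uniformly in $N$.

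Let $X_0\in E_N\cap B_r$. On this event, for $t\le T$ and up to the exit time from $B_{3r/2}$,
\[
\|X_t\|\le e^{-t}r+\frac{\kappa r}8+\eta_0\int_0^te^{-(t-s)}\|X_s\|\,\ud s .
\]
Gronwall's lemma, applied to $e^t\|X_t\|$, gives $\|X_t\|\le re^{-\kappa t}+r/8$. So there is no exit before time $T$, and $\|X_T\|\le r/4$. By invariance, $\nu_N(\bar B_{r/4})\ge(1-\varepsilon)\nu_N(B_r)$. We may assume $\varepsilon\le1/2$, and then
\[
e^{2\delta}\int_{\bar B_{r/4}}e^{-U}\ud\gamma^N\ge(1-\varepsilon)\int_{B_r}e^{-U}\ud\gamma^N .
\]
The first ball is closed, the second is open, and $e^{-U}$ is bounded and continuous on $B_{2r}$. Letting $N\to\infty$ by the portmanteau theorem, and then $\delta\to0$, we obtain $\nu(\bar B_{r/4})\ge(1-\varepsilon)\nu(B_r)$. This is the first claim.

Put $P=\nu(\bar B_{r/4})$. It is positive, because $\gamma(B_r)\ge1-\rho/r>0$. If $\nu$ is log-concave, (F1) with $t=3$ gives $\nu(B_r)\ge1-(1-P)^2=P(2-P)$. Hence $(1-\varepsilon)(2-P)\le1$, that is, $1-P\le\varepsilon/(1-\varepsilon)\le2\varepsilon$. \qed

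\subsection{Proof of Lemma \ref{lm:transport}}

We first show that every bounded Lipschitz probability density $w$ with respect to $\gamma^N$ satisfies
\begin{equation}\label{eq:OV}
\Wp(w\gamma^N;\gamma^N)\le\Big(\int_{\{w>0\}}\Ls(\nabla w)^pw^{1-p}\,\ud\gamma^N\Big)^{1/p}.
\end{equation}
Suppose that $\inf w>0$. Let $(O_t)$ be the Ornstein--Uhlenbeck semigroup of $\gamma^N$, and put $w_t=O_tw$. The measures $w_t\gamma^N$ solve the continuity equation with velocity $\mathbf v_t=-\nabla w_t/w_t$. For $0<t_0\le t\le t_1$ this field is bounded and Lipschitz, so its flow carries $w_{t_0}\gamma^N$ to $w_{t_1}\gamma^N$. Now $\nabla w_t=e^{-t}O_t\nabla w$, and $(y,x)\mapsto\Ls(y)^px^{1-p}$ is convex for $x>0$. Jensen's inequality gives
\[
\int\Ls(\mathbf v_t)^pw_t\,\ud\gamma^N\le e^{-pt}\int\Ls(\nabla w)^pw^{1-p}\,\ud\gamma^N .
\]
By Minkowski's inequality along the flow, the right-hand side of \eqref{eq:OV} bounds $\Wp(w_{t_0}\gamma^N;w_{t_1}\gamma^N)$. Letting $t_0\to0$ and $t_1\to\infty$ proves \eqref{eq:OV}. For general $w$, apply this to $(w+\delta)/(1+\delta)$, note that $\nabla w=0$ almost everywhere on $\{w=0\}$, and let $\delta\to0$.

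Take $w=\chi e^{-U}/\mathcal Z_N$, where $\mathcal Z_N=\int\chi e^{-U}\ud\gamma^N\to\nu(\chi)$. The function $u\mapsto\|u\|$ is $\sigma(\|\cdot\|)$-Lipschitz on $E_N$, so its gradient has loss at most $\sigma(\|\cdot\|)\sigma(\Ls)$. Thus, almost everywhere on $\{w>0\}$,
\[
\Ls(\nabla w)\,w^{1/p-1}\le w^{1/p}\,\Ls(P_N\F)+\frac{3p}r\,\sigma(\|\cdot\|)\,\sigma(\Ls)\Big(\frac{e^{-U}}{\mathcal Z_N}\Big)^{1/p}\mathbf 1\{r/3\le\|u\|\le2r/3\}.
\]
Insert this into \eqref{eq:OV} and let $N\to\infty$. On the left, $w\gamma^N\to\tilde\nu$ weakly. In the first term on the right we use \eqref{eq:galerkin} and the fact that $\Ls(\F)$ is bounded and continuous on $B_{2r}$, which follows from $\Ls\le\sigma(\Ls)\|\cdot\|_H$. In the second term we use that the shell is closed. \qed

\subsection{Proof of Proposition \ref{prp:compare}}\label{pf:compare}

Write $g=\Rr_p(\gamma)$, which is finite by (F1). By (F3), $\sigma(\Ls)\le2g$ and $\sigma(\|\cdot\|)\le2\rho\le r$. Lemma \ref{lm:local} gives $\nu(\chi)\ge(1-\varepsilon)\nu(B_r)>0$. Since $\nu\ge\nu(\chi)\tilde\nu$, we get $d_{\mathrm{TV}}(\nu,\tilde\nu)\le1-\nu(\chi)\le\nu(B_r^c)+\varepsilon$. The two lemmas together yield
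\begin{equation}\label{eq:two}
\Wp(\tilde\nu;\gamma)\le\Big(\int\Ls(\F)^p\ud\tilde\nu\Big)^{1/p}+\varepsilon g<\infty .
\end{equation}
By \eqref{eq:contr}, the first term is at most $\eta\,\Rr_p(\tilde\nu)\le\eta(\Wp(\tilde\nu;\gamma)+g)$. Rearranging proves point i).

Let $\nu$ be log-concave and put $w=\Wp(\nu;\gamma)$. As $\nu\ll\gamma$, (F1) shows that $w<\infty$ and $\Rr_{2p}(\nu)\le C(w+g)$. Couple the part $\chi\nu$ of $\nu$ with $\nu(\chi)\gamma$ according to \eqref{eq:two}, and couple the two remainders independently. The remainders have mass at most $\varepsilon$ by Lemma \ref{lm:local}. By the Cauchy--Schwarz inequality, they add at most $\varepsilon^{1/(2p)}(\Rr_{2p}(\nu)+g)$ to the cost. After changing the constants in $\varepsilon$,
\begin{equation}\label{eq:three}
w\le\Big(\int\Ls(\F)^p\chi\,\ud\nu\Big)^{1/p}+\varepsilon(w+g)\le(\eta+\varepsilon)(w+g).
\end{equation}
If $\rho/r$ is small enough, then $\varepsilon\le(1-\eta_0)/2$, and so $w\le(\eta/(1-\eta)+C\varepsilon)g$.

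Finally, let the drift be tame. What we have just proved, with $\eta=1/2$, gives $w\le Cg$. The same statement for the loss $\|\cdot\|$ and $p=1$ gives $\int\|u\|\ud\nu\le C\rho$. By the Cauchy--Schwarz inequality and (F1),
\[
\Big(\int\Ls(\F)^p\chi\,\ud\nu\Big)^{1/p}\le\frac1{4r}\Big(\int\|u\|^{2p}\ud\nu\Big)^{1/(2p)}\Rr_{2p}(\nu)\le C\,\frac\rho r\,g .
\]
Since $\varepsilon\le C\rho/r$, the first inequality in \eqref{eq:three} completes the proof. \qed

\subsection{Proofs of Theorems \ref{thm:exp} and \ref{thm:gen}}

By \eqref{eq:gamma}, the density of $\pi_n$ with respect to $\gamma_n$ at $\theta_0+u$ is $e^{-U(u)}$, where, up to an additive constant,
\[
U(u)=-\ell_n(\theta_0+u)+\la\D\ell_n(\theta_0),u\ra-\tfrac n2\la Ju,u\ra .
\]
The drift is therefore \eqref{eq:driftgen}, which reduces to \eqref{eq:driftexp} in an exponential family. If $\ell_n$ is concave and upper semicontinuous, then $\pi_n$ is log-concave by (F2). Theorem \ref{thm:gen} and point i) of Theorem \ref{thm:exp} now follow from Lemma \ref{lm:local} and Proposition \ref{prp:compare}.

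For point ii) we need a crude bound valid for every sample. Let $\pi_n^0$, $\gamma_n^0$ and $\rho_n^0$ be obtained by replacing $\hat S_n$ with $S_0$. The measure $\gamma_n$ is the translate of $\gamma_n^0$ by $V_n=n\Sigma_n(\hat S_n-S_0)$. For every $\phi\in\Theta^*$ we have $\E\la\phi,V_n\ra=n\,\E\la\hat S_n-S_0,\Sigma_n\phi\ra=0$. Hence $\Ls(y)\le\E[\Ls(y+V_n)]$ for all $y\in\Theta$, and Minkowski's inequality gives $\Rr_p(\gamma_n^0)\le\eG$. In the same way $\rho_n^0\le\E[\rho_n]\le cr$. The pair $(\pi_n^0,\gamma_n^0)$ also has drift \eqref{eq:driftexp}, so Proposition \ref{prp:compare} gives $\Rr_p(\pi_n^0)\le C\eG$.

Let $\nu_0$ be $\pi_n^0$ or $\gamma_n^0$. Put $\phi=n(\hat S_n-S_0)$ and $\nu_x\propto e^{x\la\phi,\cdot\ra}\nu_0$ for $x\in[0,1]$, so that $\nu_1$ is $\pi_n$ or $\gamma_n$ respectively. By (F2), the Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(\nu_1\,|\,\nu_0)=\int_0^1x\,\mathrm{Var}_{\nu_x}\la\phi,\cdot\ra\,\ud x\le\Delta_n/2 .
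\]
The entropy inequality $\int G\,\ud\nu_1\le\mathrm{KL}(\nu_1\,|\,\nu_0)+\log\int e^G\ud\nu_0$, together with (F1), gives
\[
\Rr_p(\nu_1)\le C\,\Rr_1(\nu_1)\le C(1+\Delta_n)\,\Rr_1(\nu_0).
\]
Thus $\Wp(\pi_n;\gamma_n)\le C(1+\Delta_n)\eG$ for every sample. Use this on $\{\rho_n>t\}$ and point i) on the complement, and take expectations. \qed

\subsection{Proof of Proposition \ref{prp:criterion}}

The ball of radius $2r$ for $\|\cdot\|^\sharp$ is contained in $B_{2r}$, where $\D\ell_n(\theta_0+\cdot)$ is bounded by \eqref{eq:hess}. For $u\in B_{2r}$ and $v\in H$,
\[
\la\F_n(u),v\ra_{H_n}=-n\int_0^1\la(n^{-1}\D^2\ell_n(\theta_0+tu)+J)u,v\ra\,\ud t\le\eta\sqrt n\,[u]\,\|v\|_{H_n}.
\]
So $\|\F_n(u)\|_{H_n}\le\eta\sqrt n\,[u]$. On $H$, both terms in the definition of $\Ls^\sharp$ are at most $\sigma_n(\Ls)\|\cdot\|_{H_n}$. Hence $\Ls^\sharp(\F_n(u))\le\eta\sqrt n\,\sigma_n(\Ls)[u]\le\eta\,\Ls^\sharp(u)$. The same argument applies to $\|\cdot\|^\sharp$. \qed

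\subsection{Proofs of Propositions \ref{prp:hilbert} and \ref{prp:dominated}}

From now on, constants may depend on the model, on $\theta_0$ and on the fixed exponents, but not on $n$.

\emph{Step 1: a diagonal choice of $J$.} Let $J_0e_k=c_2k^{-b}e_k$. The corresponding covariance is diagonal, with entries
\[
v_k=(\lambda_k^{-1}+nc_2k^{-b})^{-1}\asymp\min\{k^b/n,\,k^{-1-a}\}.
\]
By \eqref{eq:mean}, the coordinates of $\theta-\theta_0$ under $\gamma_n$ are $\sqrt{v_k}\,g_k-(v_k/\lambda_k)\omega_k+v_k\zeta_k$, where $\zeta_k=\la\D\ell_n(\theta_0),e_k\ra$. Splitting at $k_n$ and summing over dyadic blocks, we find for $-b\le s<a_0$ that
\[
\sum_kk^sv_k\asymp k_n^{s-a},\qquad\sum_kk^s(v_k/\lambda_k)^2\omega_k^2\lesssim k_n^{s-a_0},\qquad n\,\sigma_n(\|\cdot\|_s)^2=n\max_kk^sv_k\lesssim k_n^{s+b}.
\]
In both propositions $\E[\zeta_k^2]\le nc_2k^{-b}\le1/v_k$. In the exponential family we have more. By \eqref{eq:link}, $\log\E[e^{t\zeta_k}]\le nc_2k^{-b}t^2/2$ for $t$ in a fixed neighborhood of zero, so
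\begin{equation}\label{eq:zeta}
\|\zeta_k\|_{L^j(\PP)}^2\le C_j(1+nk^{-b})\le C_j'/v_k\qquad(j\ge2).
\end{equation}
Minkowski's inequality and (F1) now give, for the loss $\|\cdot\|_s$,
\begin{equation}\label{eq:risk}
\|\Rr_p(\gamma_n)\|_{L^j(\PP)}\lesssim k_n^{(s-a_0)/2}.
\end{equation}
This holds for $j=2$ in Proposition \ref{prp:dominated}, and for every $j$ in Proposition \ref{prp:hilbert}.

\emph{Step 2: the choice $J=\I(\theta_0)$.} By \eqref{eq:link}, the two covariances are comparable, uniformly in $n$. By (F3), so are the values of $\sigma_n$ and the expected losses of the centered Gaussian parts. Let $z_0$ and $z_1$ be the values of $\hat\theta_n-\theta_0$ for $J_0$ and for $\I(\theta_0)$. Let $\|\cdot\|_{H_n}$ and $[u]=\la J_0u,u\ra^{1/2}$ refer to $J_0$. From \eqref{eq:mean},
\[
\la z_1-z_0,v\ra_{H_n}=n\la(J_0-\I(\theta_0))z_1,v\ra\qquad(v\in H).
\]
Hence $\sqrt n\,[z_1-z_0]\le\|z_1-z_0\|_{H_n}\le(1-c_1/c_2)\sqrt n\,[z_1]$. It follows that $[z_1]\le(c_2/c_1)[z_0]$, and then that $\|z_1\|_s\le\|z_0\|_s+Ck_n^{(s+b)/2}\|z_0\|_{-b}$. So \eqref{eq:risk} holds for $J=\I(\theta_0)$ too.

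Every seminorm used below satisfies $[u]\lesssim\|u\|_{-b}+k_n^{-b/2}\|u\|_0$, and therefore
\begin{equation}\label{eq:sharp}
\|u\|_s^\sharp\lesssim\|u\|_s+k_n^{s/2}\|u\|_0+k_n^{(s+b)/2}\|u\|_{-b}.
\end{equation}
Consequently \eqref{eq:risk} also holds for the loss $\|\cdot\|_s^\sharp$. Taking $s=0$, the radius $\rho_n$ computed for $\|\cdot\|^\sharp$ is $O(k_n^{-a_0/2})$ in $L^j(\PP)$.

\emph{Step 3: Proposition \ref{prp:hilbert}.} By \eqref{eq:zeta}, $\Delta_n=\sum_k\lambda_k\zeta_k^2$ is $O(n)$ in $L^2(\PP)$. For fixed $t>0$, the probability $\PP(\rho_n>t)$ decays faster than any power of $n$. Hence so does $\E[(1+\Delta_n)\mathbf 1\{\rho_n>t\}]$. Condition \eqref{eq:hess} holds with $J=J_0$, $[u]=\la J_0u,u\ra^{1/2}$, $\eta=1-c_1/c_2$ and a fixed $r$. Proposition \ref{prp:criterion} and \eqref{eq:main} give point i), because $\|\cdot\|_s\le\|\cdot\|_s^\sharp$.

For point ii), take $J=\I(\theta_0)$ and $[u]=\la Ju,u\ra^{1/2}$. For any $\eta>0$, condition \eqref{eq:hess} holds with some fixed $r$. We can then fix $t$ so that $\Psi(t)\le3\eta$. Since $\eta$ is arbitrary, $\E[\Wp(\pi_n;\gamma_n)]=o(k_n^{(s-a_0)/2})$. Finally, $\eG\gtrsim(\sum_kk^sv_k)^{1/2}\asymp k_n^{(s-a)/2}$ by (F1) and (F3), which settles the case $a_0=a$.

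\emph{Step 4: Proposition \ref{prp:dominated}.} Take $[u]^2=c_3(\|u\|_{-b}^2+k_n^{-b}\|u\|_0^2)$. For small $c_3$ this seminorm is admissible in Proposition \ref{prp:criterion}, because $nk_n^{-b}\le\max\{nk^{-b},k^{1+a}\}$ for all $k$. Since $a_0>2b$, we may choose or enlarge $r_n$ so that $k_n^{-a_0/2}=o(r_n)$ and $r_n=o(k_n^{-b})$. Let $r=Cr_n$. By \eqref{eq:sharp}, for large $C$ the set $\{\|\theta-\theta_0\|^\sharp\ge r\}$ is contained in the set in \eqref{eq:prelim}. The assumptions on the Hessian give
\[
\sup_{\|\theta-\theta_0\|<2r}\|n^{-1}\D^2\ell_n(\theta)+\I(\theta_0)\|_{\mathrm{op}}=O_{\PP}(n^{-1/2}+r_n)=o_{\PP}(k_n^{-b}).
\]
Thus \eqref{eq:hess} holds with $\eta=o_{\PP}(1)$, and $\rho_n/r=o_{\PP}(1)$. Theorem \ref{thm:gen} and \eqref{eq:risk} give the two stated bounds. They also give $\Rr_p(\tilde\pi_n)=O_{\PP}(k_n^{(s-a_0)/2})$, and the PCR follows by Markov's inequality. \qed

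\subsection{Proof of Theorem \ref{thm:log}}

Put $\af=2\alpha+d$, $\mathcal A=(-h^2\Delta)^{\af/2}$ and $\Pi w=w-\int_{\T^d}w$. The density $f_0$ is continuous and positive, and $M$ is smooth with bounded differential. The norm of $\Theta$ is the loss with $s=0$ and $q=\infty$, so every estimate for $\Ls$ below also applies to it. We take $n$ large.

\emph{Step 1: constant coefficients.} For a multi-index $j$ with $|j|<2\alpha$, the function $\zeta^j/(1+|\zeta|^{\af})$ on $\R^d$ has integrable weak derivatives up to order $d+1$, because $\af>d$ and $\af-|j|>d$. Its inverse Fourier transform is therefore $O((1+|x|)^{-d-1})$. Let $K_{h,y}$ be the convolution kernel of $(\mathcal A+y)^{-1}$ on $\T^d$, and write $K_h=K_{h,1}$. By scaling and Poisson summation,
\begin{equation}\label{eq:kernel}
|\partial^jK_{h,y}(x)|\le Ch^{-d-|j|}(1+|x|/h)^{-d-1}\qquad(|j|<2\alpha),
\end{equation}
uniformly for $y$ in compact subsets of $(0,\infty)$, where $|x|$ is the distance from $0$ in $\T^d$. As $f_0$ is uniformly continuous,
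\begin{equation}\label{eq:freeze}
\sup_x\big\|(f_0(x)-f_0)\,K_{h,f_0(x)}(\cdot-x)\big\|_{L^t}=o(h^{d/t-d})\qquad(t=1,2).
\end{equation}
Young's inequality, or Plancherel's identity for $H^s$, gives
\begin{equation}\label{eq:young}
\Ls(K_h*g)\le C\,\Ls(g),\qquad\Ls(K_h*g)\le Ch^{-s}\|g\|_{L^q}.
\end{equation}
The operator $g\mapsto g-K_h*g$ has symbol $|h\zeta|^{\af}/(1+|h\zeta|^{\af})$. After rescaling the annulus $|\zeta|\asymp2^l$ to unit size, this symbol and its derivatives are $O(\min\{1,(2^lh)^{\af}\})$. The same bound therefore holds for the $L^q$ operator norm on the $l$-th Littlewood--Paley block. We sum over $l$ and use $\|g\|_{B^s_{q,\infty}}\lesssim\Ls(g)\lesssim\|g\|_{B^s_{q,1}}$. For $s<\beta<\af$ this gives
\begin{equation}\label{eq:approx}
\|g-K_h*g\|_{L^q}\le Ch^s\Ls(g),\qquad
\Ls(g-K_h*g)+h^{-s}\|g-K_h*g\|_{L^q}\le Ch^{\beta-s}\|g\|_{B^\beta_{q,\infty}}.
\end{equation}
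For $s=0$ the first inequality comes directly from \eqref{eq:young}.

\emph{Step 2: the resolvent.} The space $H^{\af/2}$ embeds in $C(\T^d)$. So for every finite signed measure $v$, the Lax--Milgram lemma gives a unique $w=R_hv\in H^{\af/2}$ with $(\mathcal A+f_0)w=v$. Note that $R_hf_0=1$. If $v$ has total mass zero, then $\int wf_0=0$. Since $\la\I(\theta_0)u,u\ra=\mathrm{Var}_{\mu_0}(u)$, formula \eqref{eq:mean} then shows that $n\Sigma_nv=\Pi R_hv$. For $y>0$ we have the resolvent identities
\begin{equation}\label{eq:resolvent}
R_hv=K_{h,y}*\big(v+(y-f_0)R_hv\big)=K_{h,y}*v+R_h\big((y-f_0)\,K_{h,y}*v\big).
\end{equation}
Let $v$ be a bounded function, and let $x$ be a maximum point of $|R_hv|$. Evaluate the first identity at $x$, with $y=f_0(x)$. By \eqref{eq:kernel} and \eqref{eq:freeze},
\[
\|R_hv\|_\infty\le C\|v\|_\infty+o(1)\|R_hv\|_\infty .
\]
So $R_h$ is bounded on $L^\infty$, uniformly for small $h$. By symmetry it is uniformly bounded on $L^1$, and by interpolation on every $L^q$. The first identity with $y=1$, together with \eqref{eq:young}, now gives
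\begin{equation}\label{eq:smooth}
\Ls(R_hv)\le Ch^{-s}\|v\|_{L^q}.
\end{equation}
Applying $\mathcal A+f_0$ to both sides, one checks that
\begin{equation}\label{eq:f0g}
R_h(f_0g)=K_h*g+R_h\big((f_0-1)(g-K_h*g)\big).
\end{equation}
From \eqref{eq:young}, \eqref{eq:approx} and \eqref{eq:smooth} we conclude that $\Ls(R_h(f_0g))\le C\,\Ls(g)$. No smoothness of $f_0$ has been used.

\emph{Step 3: the drift is tame.} The bracket in \eqref{eq:driftexp} is the measure with density $f_0\{e^u/\mu_0(e^u)-1-u+\mu_0(u)\}$, which has mass zero. Since $\Pi R_hf_0=0$, we may change the term in braces by a constant, and so
\[
\F_n(u)=\Pi R_h(f_0g_u),\qquad g_u=\frac{e^u-1-u}{\mu_0(e^u)}+\Big(\frac1{\mu_0(e^u)}-1\Big)u .
\]
Our losses satisfy the product inequality $\Ls(uv)\le C(\|u\|_\infty\Ls(v)+\|v\|_\infty\Ls(u))$. For integer $s$ it follows from the Leibniz rule and the Gagliardo--Nirenberg inequality; see \cite[Chapter 13]{Tay}, also for real $s$. By induction, $\Ls(u^k)\le(C\|u\|_\infty)^{k-1}\Ls(u)$. Summing the exponential series gives $\Ls(g_u)\le C\|u\|_\infty\Ls(u)$ for $\|u\|_\infty\le1$. By Step 2 the same bound holds for $\Ls(\F_n(u))$. Hence the drift is tame for some $r>0$ that does not depend on $n$.

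\emph{Step 4: the Gaussian measure.} Let $\mathfrak e_n$ be the empirical measure. By \eqref{eq:mean}, under $\gamma_n$ we have $\theta-\theta_0=b_n+V_n+Z_n$, where
\[
b_n=\Pi R_h(f_0\theta_0)-\theta_0,\qquad V_n=\Pi R_h(\mathfrak e_n-\mu_0),\qquad Z_n\sim\mathcal N(0,\Sigma_n).
\]
By \eqref{eq:smooth} and \eqref{eq:f0g}, the bias satisfies
\begin{equation}\label{eq:bias}
\Ls(b_n)\le C\,\Ls(\theta_0-K_h*\theta_0)+Ch^{-s}\|\theta_0-K_h*\theta_0\|_{L^q}.
\end{equation}
Put $u_n=h^{-s}\sqrt{l_n/(nh^d)}$. We claim that
\begin{equation}\label{eq:stoch}
\E[\Ls(Z_n)]\asymp u_n,\qquad\E[\Ls(V_n)]\lesssim u_n,\qquad
\PP\Big(\|V_n\|_\infty>C_A\sqrt{\tfrac{\log n}{nh^d}}\Big)\le n^{-A}\quad\text{for every }A>0 .
\end{equation}

On $\Theta$ we have $\mathrm{Var}_{\mu_0}(u)\asymp\|u\|_{L^2}^2$. By (F3), we may thus replace $Z_n$ with the stationary Gaussian field $Z$ whose covariance function is $n^{-1}(K_h-1)$. Its Fourier coefficients have variances $n^{-1}(1+|2\pi hk|^{\af})^{-1}$ for $k\ne0$. Comparing sums with integrals gives $\E\|Z\|_{H^s}^2\asymp n^{-1}h^{-d-2s}$ and $\mathrm{Var}(\partial^jZ(x))\asymp n^{-1}h^{-d-2|j|}$ for $|j|\le s$. With (F1), this proves the first claim for $q<\infty$.

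For $q=\infty$, normalize $\partial^jZ$ to have unit variance, and fix $0<\vartheta<\min\{1,\alpha-s\}$. The Fourier series shows that its increments have standard deviation at most $C(|x-x'|/h)^{\vartheta}$. By \eqref{eq:kernel} applied to $\partial^{2j}K_h$, its correlation is at most $1/2$ when $|x-x'|\ge Ch$. The inequalities of Dudley and Sudakov \cite[Chapter 2]{GN16} then show that its expected supremum norm has order $\sqrt{\log(1/h)}$, which is of order $\sqrt{\log n}$ by \eqref{eq:band}.

Next let $Y=K_h*(\mathfrak e_n-\mu_0)$. The second identity in \eqref{eq:resolvent} and \eqref{eq:smooth} give $\Ls(V_n)\le C\,\Ls(Y)+Ch^{-s}\|Y\|_{L^q}$. The Fourier coefficients of $\mathfrak e_n-\mu_0$ have second moments at most $1/n$, which settles the loss $H^s$. For $|j|\le s$, by \eqref{eq:kernel}, $\partial^jY(x)$ is an average of independent centered terms bounded by $Ch^{-d-|j|}$ and with variance at most $Ch^{-d-2|j|}$. Bernstein's inequality gives
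\[
\PP\big(|\partial^jY(x)|>t\,h^{-|j|}(nh^d)^{-1/2}\big)\le2\exp\big\{-c\min(t^2,\,t\sqrt{nh^d})\big\}.
\]
Integration settles the case $q<\infty$. By its Fourier series, $\partial^jY$ is bounded and $\vartheta$-H\"older with non-random constants that are polynomial in $n$. Take $t=C_A\sqrt{\log n}$, which is $o(\sqrt{nh^d})$, and apply a union bound over a grid of polynomial cardinality. This settles the case $q=\infty$ and the last claim in \eqref{eq:stoch}.

\emph{Step 5: points i) and ii).} Put $\delta_n=\|\theta_0-K_h*\theta_0\|_\infty+\sqrt{\log n/(nh^d)}$. Since $\theta_0$ is continuous and $\int K_h=1$, \eqref{eq:kernel} and \eqref{eq:band} give $\delta_n\to0$. We have $\Delta_n\le Cn^2\tau_n^2=Cnh^{-\af}$, which is bounded by a power of $n$. By \eqref{eq:bias} and \eqref{eq:stoch}, if $t$ is a large enough multiple of $\delta_n$, then
\[
\E[\rho_n]\le t\le cr,\qquad\E[(1+\Delta_n)\mathbf 1\{\rho_n>t\}]\le n^{-1}\le\delta_n .
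\]
The tame case of \eqref{eq:main} gives $\E[\Wp(\pi_n;\gamma_n)]\le C\delta_n\eG$. With \eqref{eq:approx}, this is point i). By (F1) and (F3),
\[
\E[\Ls(Z_n)]\le\eG\le\Ls(b_n)+\E[\Ls(V_n)]+C\,\E[\Ls(Z_n)],
\]
so point ii) follows from point i), \eqref{eq:approx}, \eqref{eq:bias} and \eqref{eq:stoch}.

\emph{Step 6: point iii).} Now $h=n^{-1/\af}$, so that $h^{-2s-d}=n^{\varkappa}$ and $h^{2(\alpha-s)}=n^{\varkappa-1}$. The loss is Hilbertian, and hence
\begin{equation}\label{eq:pyth}
\Rr_2(\gamma_n)^2=\Ls(b_n+V_n)^2+\E[\Ls(Z_n)^2].
\end{equation}
Since $\theta_0\in H^\alpha$, dominated convergence in the Fourier series of \eqref{eq:bias} gives $\Ls(b_n)=o(h^{\alpha-s})$.

Apply the second identity in \eqref{eq:resolvent} with $v=\delta_x$ and $y=f_0(x)$. By \eqref{eq:smooth} and \eqref{eq:freeze}, its last term has loss $o(h^{-s-d/2})$. A Riemann sum for the other term gives, uniformly in $x$,
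\begin{equation}\label{eq:point}
h^{2s+d}\,\Ls(\Pi R_h\delta_x)^2\to\frac1{(2\pi)^d}\int_{\R^d}\frac{|\zeta|^{2s}\,\ud\zeta}{(f_0(x)+|\zeta|^{\af})^2}
=\frac{|S^{d-1}|\,\Gamma(\varkappa)\Gamma(2-\varkappa)}{(2\pi)^d\,\af}\,f_0(x)^{\varkappa-2}.
\end{equation}
Let $\Lambda$ be the $\mu_0$-integral of the right-hand side. The vectors $Y_i=\Pi R_h\delta_{\xi_i}$ are centered, because $\Pi R_hf_0=0$, and $V_n$ is their average. Put $\Phi(n)=\E[\Ls(Y_1)^2]$, which makes sense for real $n$. By \eqref{eq:point}, $\Phi(n)\sim\Lambda n^{\varkappa}$, so $\E[\Ls(V_n)^2]\sim\Lambda n^{\varkappa-1}$.

By the dual form of \eqref{eq:smooth}, the covariance operator of $Y_1$ in $H^s$ has norm $O(h^{-2s})$. Therefore
\[
\mathrm{Var}\big(\Ls(V_n)^2\big)\le n^{-3}\E[\Ls(Y_1)^4]+2n^{-2}\E\big[\la Y_1,Y_2\ra_{H^s}^2\big]\lesssim n^{2\varkappa-3}+n^{-2}h^{-2s}\Phi(n)=o(n^{2\varkappa-2}).
\]
So $n^{1-\varkappa}\Ls(V_n)^2\to\Lambda$ in $L^2(\PP)$.

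It remains to treat $Z_n$. For real $t>0$ let $\Sigma_t=(Q^{-1}+t\,\I(\theta_0))^{-1}$. For a real trigonometric polynomial $\phi$ with zero integral, $\la\phi,\Sigma_t\phi\ra\to0$ as $t\to\infty$, and
\[
-\frac{\ud}{\ud t}\la\phi,\Sigma_t\phi\ra=\mathrm{Var}_{\mu_0}(\Sigma_t\phi)=\E\big[\la\phi,\Sigma_t(\delta_{\xi_1}-\mu_0)\ra^2\big].
\]
Integrate over $t\ge n$, and sum over the trigonometric basis with the weights of $H^s$. This gives
\[
\E[\Ls(Z_n)^2]=\int_n^\infty t^{-2}\Phi(t)\,\ud t\sim\frac{\Lambda}{1-\varkappa}\,n^{\varkappa-1}.
\]
By \eqref{eq:pyth}, $n^{1-\varkappa}\Rr_2(\gamma_n)^2\to\Lambda(2-\varkappa)/(1-\varkappa)$ in $L^1(\PP)$. Hence $n^{(1-\varkappa)/2}\eG$ converges to the square root of this number. Point i) and the identity $\Gamma(2-\varkappa)=(1-\varkappa)\Gamma(1-\varkappa)$ complete the proof. \qed

\end{document}
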